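\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Nowhere vanishing one-forms and actions of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Popa and Schnell \cite{PS14} proved that the Kodaira dimension of a smooth complex projective variety $X$ is at most $\dim X-g$ whenever the following condition holds:
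\[
\text{$X$ carries $g$ pointwise linearly independent (PLI) holomorphic one-forms.} \tag{$\ast$}
\]
The minimal varieties attaining this bound were determined by Chen, Church, and Hao. Our purpose is to give a short proof of their theorem by classical means.

\begin{Lthm}[{\cite[Thm.~A]{CCH23}}]\label{thm:main}
Suppose that $X$ is a smooth projective variety with $K_X$ nef and $\kappa(X)=\dim X-g$. Then $(\ast)$ is equivalent to the existence of a smooth morphism $f\colon X\to A$ onto a $g$-dimensional abelian variety, and $f$ may be chosen with connected fibers. For every such $f$ with connected fibers, there is an isomorphism
\[ X\cong (A'\times Z)/G \]
over $A$. Here $G$ is the kernel of an isogeny $A'\to A$, the variety $Z$ is smooth, minimal, and of general type, and $G$ acts diagonally.
\end{Lthm}

The case of threefolds is due to Hao and Schreieder \cite{HS21}, and the case $g=1$ to Hao \cite{Hao22}. The proof in \cite{CCH23} first obtains a birational decomposition, using good minimal models and torsors under abelian schemes. It then runs an equivariant minimal model program (MMP) and studies the flops of a product. Church \cite{Chu24} and Hao, Wang, and Zhang \cite{HWZ24} later allowed any Kodaira dimension, provided that $K_X$ is semiample. They put the splitting of the Albanese map of a $K$-trivial variety into families, by means of relative automorphism or isomorphism schemes. To deduce Theorem~\ref{thm:main} from their work, one must first prove semiampleness. Pietig \cite{Pie26} has recently obtained a bimeromorphic version for K\"ahler manifolds with a good minimal model. The last four papers all depend on \cite[Thm.~2.1]{PS14}, whose existing proofs use either Hodge modules \cite{PS14,Wei17} or Simpson's structure theorem for cohomology jump loci \cite{Vil21}.

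Our argument has three steps. First, an abelian variety of dimension $g$ acts birationally on the generic fiber of the Iitaka fibration, and so on $X$. Second, since $K_X$ is nef, the vector fields of this action have no poles, and the action is regular. Third, an equivariant morphism to an isogenous abelian variety becomes a product after base change. We use neither the MMP nor semiampleness. We also prove the theorem of Popa and Schnell needed in the first step, directly from the $\partial\db$-lemma and Stokes' theorem. Apart from standard foundational material, the only result we quote is the following one, which is also an input to \cite{CCH23}.

\begin{theorem}[{Kawamata \cite[Thm.~1]{Kaw81}}]\label{thm:kawamata}
The Albanese morphism of a smooth projective variety of Kodaira dimension zero is surjective and has connected fibers.
\end{theorem}

The other two theorems in the introduction of \cite{CCH23} take only a few more lines.

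\begin{Lthm}[{\cite[Thms.~C and D]{CCH23}}]\label{thm:more}
Let $X$ be smooth and projective with $\kappa(X)=\dim X-g$, and let $f\colon X\to A$ be a morphism to an abelian variety.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item Suppose that $K_X$ is nef and $A$ is simple with $\dim A\ge g$. Then $f$ is smooth if and only if some one-form on $A$ pulls back to a form without zeros. In that case $\dim A=g$, and $f$ is isotrivial with fibers of general type.
\item Suppose that $g$ one-forms on $A$ pull back to PLI forms. Then there are a $g$-dimensional quotient $A\to C$, an isogeny $B\to C$ with kernel $G$, and a smooth projective $G$-scheme $Z$ with components of general type, such that $X$ is birational over $C$ to $(B\times Z)/G$.
\end{enumerate}
\end{Lthm}

Several ingredients are borrowed. The covering construction in \S2, and the comparison of Koszul complexes along the cover, come from \cite{PS14} and go back to Viehweg and Zuo. The repeated use of the $\partial\db$-lemma is the principle of two types of \cite{DGMS75}, which Green and Lazarsfeld \cite{GL87} applied to one-forms. The dimension count in Proposition~\ref{prop:fiber} follows \cite{PS14} and \cite[\S2]{CCH23}, and the choice of the quotient $C$ follows \cite{HS21,CCH23}. The lemmas of \S3 are known, and are attributed there. The work closest to our strategy is \cite{Pie26}, where a torus action is extended from the smooth part of the Iitaka fibration to a good minimal model. Poles of translation vector fields under birational maps are also studied in \cite{DHLW26}. Our contribution is to replace generic vanishing by Lemma~\ref{lem:stokes}, and to construct the action on $X$ itself from the generic fiber alone.

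\medskip
\textbf{Conventions.} Varieties are integral, and are defined over $\CC$ unless another field is named. A smooth projective variety is \textit{minimal} if its canonical bundle is nef. We write $[m]$ for multiplication by $m$ on an abelian variety.

\section{One-forms and the Iitaka fibration}

We begin with the theorem of Popa and Schnell. A reader who prefers to quote it may skip to the paragraph before Proposition~\ref{prop:fiber}.

\begin{theorem}[{\cite[Thm.~2.1]{PS14}}]\label{thm:PS}
Let $f\colon X\to A$ be a morphism from a smooth projective variety to an abelian variety. Suppose that $K_X^{m}\otimes f^*L^{-1}$ has a nonzero section for some $m\ge1$ and some ample line bundle $L$ on $A$. Then $f^*\omega$ has a zero for every $\omega\in H^0(A,\Omega^1_A)$.
\end{theorem}

The proof rests on the next lemma. Recall the $\partial\db$-lemma: on a compact K\"ahler manifold, a form of pure type which is $\partial$-exact and $\db$-closed lies in the image of $\db\partial$.

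\begin{lemma}\label{lem:stokes}
Let $\pi\colon Y\to X$ be a morphism of smooth projective $n$-folds. Let $\alpha$ be a holomorphic one-form on $X$ without zeros, and let $\theta\in H^0(Y,\Omega_Y^1)$ be its pullback. Let $s\in H^0(Y,K_Y)$ be the image of a section $\sigma\in H^0(Y,\pi^*K_X)$. If $\bar\theta\wedge s$ is $\db$-exact, then $s=0$.
\end{lemma}

\begin{proof}
The smooth $(0,q)$-forms on $Y$ with values in the bundles $\pi^*\Omega_X^p$ form a bigraded algebra. It maps to the algebra of $(p,q)$-forms on $Y$, compatibly with $\db$. As a section of $\pi^*\Omega^1_X$, the form $\alpha$ has no zeros, so $\alpha(v)=1$ for some smooth section $v$ of $\pi^*T_X$. Contraction with $v$ shows that, in the first algebra, every element killed by $\alpha\wedge$ is divisible by $\alpha$.

We can therefore write $\sigma=\alpha\wedge c_0$ and solve $\db c_j=\alpha\wedge c_{j+1}$ successively. Indeed, at each stage $\alpha\wedge c_j$ is $\db$-closed, so $\alpha\wedge\db c_j=0$. The image $\gamma_j$ of $c_j$ is a form of type $(n-1-j,j)$ on $Y$, and
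\[ s=\theta\wedge\gamma_0,\qquad \db\gamma_j=\theta\wedge\gamma_{j+1},\qquad \gamma_n=0. \]

Next we construct forms $\beta_j$ of type $(j,n-j)$ on $Y$ such that
\[ \beta_0=\bar s,\qquad \theta\wedge\beta_j=\db\beta_{j+1}. \]
The form $\theta\wedge\beta_0$ is $\partial$-exact by hypothesis, and $\db$-closed because of its type. Whenever $\theta\wedge\beta_j$ has these two properties, the $\partial\db$-lemma provides a solution $\beta_{j+1}$ which is $\partial$-exact. Since $d\theta=0$, the form $\theta\wedge\beta_{j+1}$ is again $\partial$-exact, and $\db(\theta\wedge\beta_{j+1})=-\theta\wedge\theta\wedge\beta_j=0$. So the construction continues.

Put $I_j=\int_Y\theta\wedge\gamma_j\wedge\beta_j$. By Stokes' theorem,
\[ I_j=(-1)^{n-1}\int_Y\gamma_j\wedge\db\beta_{j+1}=-\int_Y\db\gamma_j\wedge\beta_{j+1}=-I_{j+1}. \]
Hence $\int_Y s\wedge\bar s=I_0=\pm I_n=0$, and $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PS}]
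After squaring the section we may assume $m\ge2$. The bundle $[m]^*L$ is algebraically equivalent to $L^{m^2}$ and $\mathrm{Pic}^0(A)$ is divisible, so $[m]^*L\cong L_1^{m^2}$ with $L_1$ ample. Then $M=L_1^m$ is globally generated and $H^1(A,M)=0$.

Pull $X$ back along $[m]$. The given section becomes a section of the $m$-th power of a line bundle, so we may form the cyclic cover which extracts its $m$-th root. Let $Y$ be a resolution of a component of this cover. It comes with a generically finite surjection $\pi\colon Y\to X$, a morphism $h\colon Y\to A$ with $f\circ\pi=[m]\circ h$, and a nonzero map of line bundles
\[ \tau\colon h^*M\longrightarrow\pi^*K_X\longrightarrow K_Y. \]
Choose $\ell\in H^0(A,M)$ with $h^*\ell\ne0$, and set $s=\tau(h^*\ell)\neq0$. Since $H^1(A,M)=0$, we have $\bar\omega\otimes\ell=\db u$ for a smooth section $u$ of $M$. The pullback of $f^*\omega$ to $Y$ is $\theta=m\,h^*\omega$, and thus
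\[ \bar\theta\wedge s=\db\bigl(m\,\tau(h^*u)\bigr). \]
By Lemma~\ref{lem:stokes}, the form $f^*\omega$ must have a zero.
\end{proof}

Now let $X$ be smooth and projective with $\kappa(X)=\dim X-g\ge0$, and let $f\colon X\to A$ be a morphism to an abelian variety. Choose a model $\phi\colon X'\to S$ of the Iitaka fibration, where $X'\to X$ is a birational morphism and $X'$, $S$ are smooth and projective \cite[Thm.~2.1.33]{Laz04}. By construction, $mK_{X'}-\phi^*H$ is effective for some $m\ge1$ and some big divisor $H$ on $S$. The generic fiber $F$ of $\phi$ is a smooth, projective, geometrically integral variety over $k=\CC(S)$, with $\dim F=g$ and $\kappa(F)=0$.

Since $F$ need not have a $k$-point, its Albanese morphism $F\to T$ takes values in a torsor $T$ under an abelian variety $P$ over $k$ (see \cite{Wit08}). By the universal property, $F\to A_k$ factors through a morphism $T\to A_k$, which we still call $f$. It is equivariant along a homomorphism $\lambda\colon P\to A_k$. Torsion points are dense in $\lambda(P)$, and all torsion points of $A_k$ are defined over $\CC$. Therefore
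\begin{equation}\label{eq:B}
\lambda(P)=B_k\quad\text{for an abelian subvariety } B\subset A.
\end{equation}

\begin{prop}\label{prop:fiber}
In this situation the following hold.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $\omega\in H^0(A,\Omega_A^1)$ and $f^*\omega$ has no zeros on $X$, then $\omega|_B\ne0$.
\item We have $\dim B\le g$, with equality if $g$ one-forms on $A$ pull back to PLI forms on $X$.
\item If $\dim B=g$, then $F\to T$ is birational, and there are an integer $N\ge1$ and an action of $B_k$ on $T$ such that
\begin{equation}\label{eq:equiv}
f(b\cdot x)=Nb+f(x).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(i) The composition $T\to(A/B)_k$ is $P$-invariant, so it factors through a $k$-point. In other words, $X'\to A/B$ equals $e\circ\phi$ for a rational map $e\colon S\dashrightarrow A/B$, which is a morphism because $S$ is smooth. Let $L$ be ample on $A/B$. As $H$ is big, $rH-e^*L$ has a nonzero section for some $r\geq 1$, and then so does $rmK_{X'}-\phi^*e^*L$. Pushing forward to $X$, we see that Theorem~\ref{thm:PS} applies to $X\to A/B$. If $\omega|_B=0$, then $\omega$ comes from $A/B$, and so $f^*\omega$ has a zero.

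(ii) Apply Theorem~\ref{thm:kawamata} over $\bar k$, which is abstractly isomorphic to $\CC$. It shows that $F\to T$ is surjective with geometrically connected fibers. Hence
\[ g=\dim F\ge\dim T=\dim P\ge\dim B. \]
If $g$ forms on $A$ pull back to PLI forms, then their span injects into $H^0(B,\Omega_B^1)$ by (i), so $\dim B\ge g$.

(iii) The inequalities above are now equalities. Thus $F\to T$ is birational and $\lambda\colon P\to B_k$ is an isogeny. Choose an isogeny $\lambda'\colon B_k\to P$ with $\lambda\circ\lambda'=[N]$, and let $B_k$ act on $T$ through $\lambda'$.
\end{proof}

\section{Actions of abelian varieties}

This section contains three known facts, with proofs. The first is a standard consequence of the negativity lemma \cite[Lem.~3.39]{KM98}: if $p$ is a birational morphism of smooth projective varieties and $D$ is a divisor such that $-D$ is $p$-nef and $p_*D\ge0$, then $D\ge0$.

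\begin{lemma}\label{lem:small}
Every birational self-map of a smooth minimal projective variety $V$ is an isomorphism in codimension one.
\end{lemma}

\begin{proof}
Resolve the map by birational morphisms $p_1,p_2\colon W\to V$, with $W$ smooth and projective. Then $K_W\sim p_i^*K_V+E_i$, where $E_i$ is effective and its support is the exceptional locus of $p_i$. The divisor $E_1-E_2\sim p_2^*K_V-p_1^*K_V$ is $p_1$-nef, and $p_{1*}(E_2-E_1)\ge0$. So $E_2\ge E_1$, and by symmetry $E_1=E_2$. Thus $p_1$ and $p_2$ contract the same divisors.
\end{proof}

The second is a special case of Hanamura's results on birational automorphisms of minimal models \cite{Han87}; see also \cite{Kol25}.

\begin{lemma}\label{lem:regular}
Let $X$ be a smooth minimal projective variety which is birational to a variety with an action of an abelian variety $B$. Then the induced rational action $\mu\colon B\times X\dashrightarrow X$ is a regular action.
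\end{lemma}

\begin{proof}
The product $B\times X$ is minimal, so its birational self-map $\Phi(b,x)=(b,\mu(b,x))$ is an isomorphism in codimension one. For $\xi\in\operatorname{Lie}B$, the vector field $\Phi_*(\xi,0)$ is then regular outside codimension two, and hence everywhere. Its second component is an element
\[ v_\xi\in H^0(B\times X,\pr_2^*T_X)=H^0(X,T_X) \]
satisfying $d\mu(\xi,0)=v_\xi\circ\mu$. The fields $v_\xi$ depend linearly on $\xi$. They commute, because the fields $(\xi,0)$ commute and $\mu$ is dominant. As $X$ is compact, their flows define a holomorphic action $\tilde\mu\colon\operatorname{Lie}B\times X\to X$.

For general $x\in X$, the map $\mu$ is defined at $(0,x)$, and $t\mapsto\mu(\exp t\xi,x)$ is an integral curve of $v_\xi$ starting at $x$. Hence $\tilde\mu(\xi,x)=\mu(\exp\xi,x)$ on a nonempty analytic open set. By the identity theorem, this holds wherever the right side is defined. So $\tilde\mu$ is invariant under the lattice $\ker(\exp)$, and descends to a holomorphic action $B\times X\to X$ extending $\mu$. This action is algebraic by Chow's theorem.
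\end{proof}

The third is the elementary step in the theorem of Nishi and Matsumura \cite{Mat63}.

\begin{lemma}\label{lem:slice}
Over a field of characteristic zero, let $\rho\colon B\to C$ be an isogeny with kernel $G$. Suppose that $B$ acts on a smooth projective variety $X$, and that $\varphi\colon X\to C$ satisfies $\varphi(b\cdot x)=\rho(b)+\varphi(x)$. Then $\varphi$ and $Z=\varphi^{-1}(0)$ are smooth, and
\[ X\cong(B\times Z)/G \]
over $C$, where $a\in G$ acts by $(b,z)\mapsto(b+a,(-a)\cdot z)$.
\end{lemma}

\begin{proof}
The morphism $B\times Z\to B\times_CX$ given by $(b,z)\mapsto(b,b\cdot z)$ has inverse $(b,x)\mapsto(b,(-b)\cdot x)$. Thus $B\times Z\to X$ is the base change of the \'etale $G$-torsor $\rho$, and the action of $G$ is the stated one. It follows that $Z$ is smooth. So is $\varphi$, since its base change along $\rho$ is the projection $B\times Z\to B$.
\end{proof}

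\section{Proofs of the theorems}

We first prove a form of Theorem~\ref{thm:main} relative to a given morphism $f\colon X\to A$. Let $B\subset A$ be as in \eqref{eq:B}. Fix any quotient $q\colon A\to C$ whose restriction to $B$ is an isogeny; one exists by Poincar\'e's reducibility theorem.

\begin{theorem}\label{thm:relative}
Suppose that $X$ is smooth, projective, and minimal, with $\kappa(X)=\dim X-g$ and $\dim B=g$. Then $\varphi=q\circ f$ is smooth, and there is an isogeny $B\to C$ with kernel $G$ such that $X\cong(B\times Z)/G$ over $C$, where $Z=\varphi^{-1}(0)$ and $G$ acts diagonally. Each component of $Z$ is minimal and of general type.
\end{theorem}

\begin{proof}
Spread out the variety $T$ of Proposition~\ref{prop:fiber}(iii), together with its action, over an open subset of $S$. The result is a variety with a $B$-action which is birational to $X$. By Lemma~\ref{lem:regular}, $B$ acts regularly on $X$. The identity \eqref{eq:equiv} holds on a dense open subset of $B\times X$, hence everywhere. Lemma~\ref{lem:slice} with $\rho(b)=q(Nb)$ now gives both the smoothness and the decomposition.

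Let $Z_0$ be a component of $Z$. Its normal bundle is trivial, so $K_{Z_0}=K_X|_{Z_0}$ is nef. Since $B\times Z_0\to X$ is finite \'etale,
\begin{equation}\label{eq:kappa}
\kappa(Z_0)=\kappa(B\times Z_0)=\kappa(X)=\dim Z_0,
\end{equation}
so $Z_0$ is of general type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A smooth morphism to an abelian variety of dimension $g$ pulls a basis of one-forms back to PLI forms, which gives $(\ast)$.

Conversely, assume $(\ast)$ and consider the Albanese morphism of $X$. Then $\dim B=g$ by Proposition~\ref{prop:fiber}(ii), so Theorem~\ref{thm:relative} gives $X\cong(B\times Z)/G$. Let $Z_0$ be a component of $Z$, with stabilizer $G_0\subset G$. As $X$ is connected, $G$ permutes the components of $Z$ transitively. Hence $X\cong(B\times Z_0)/G_0$, and the projection to $B/G_0$ is smooth with connected fibers.

Finally, let $f\colon X\to A$ be any smooth morphism with connected fibers and $\dim A=g$. For this morphism, Proposition~\ref{prop:fiber}(ii) gives $B=A$. Theorem~\ref{thm:relative} with $q=\mathrm{id}$ yields the required decomposition, with $Z=f^{-1}(0)$.
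\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
(1) If $f$ is smooth, every nonzero one-form on $A$ pulls back to a form without zeros. Conversely, if some $f^*\omega$ has no zeros, then $B\neq0$ by Proposition~\ref{prop:fiber}(i). Since $A$ is simple, $B=A$, and then $\dim A=g$ by Proposition~\ref{prop:fiber}(ii). Now apply Theorem~\ref{thm:relative} with $q=\mathrm{id}$.

(2) By Proposition~\ref{prop:fiber}, we may apply Lemma~\ref{lem:slice} over $k$ to $q\circ f\colon T\to C_k$, with $\rho(b)=q(Nb)$. This gives $T\cong(B_k\times_k\Sigma)/G$, where $\Sigma$ is finite \'etale over $k$. Let $Z$ be a $G$-equivariant resolution of the normalization of $S$ in $\Sigma$. Then $(B\times Z)/G$ is smooth and projective, with generic fiber $T$ over $S$. It is therefore birational to $X$ over $C$. As $G$ acts freely on $B\times Z$, the equalities \eqref{eq:kappa} hold for each component of $Z$.
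\end{proof}

\begin{remark}
When $f$ is prescribed, one has to allow $Z$ to be disconnected, as we do in Theorems~\ref{thm:more} and~\ref{thm:relative}. This is already necessary when $f$ is an isogeny of degree greater than one.
\end{remark}

\begin{example}
An example from \cite[\S4]{CCH23} shows how Lemma~\ref{lem:regular} fails without minimality. Let $E$ be an elliptic curve lying on a smooth surface $R$ of general type, and blow up $E\times R$ along the graph of the inclusion. The vector field generating translation on the first factor is not tangent to the graph. Its lift therefore has a pole along the exceptional divisor, and $E$ acts only birationally on the blowup.
\end{example}

\end{document}
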